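\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bK}{\mathbf{K}}

\begin{document}

\title{On the classification of fully nonlinear discrete Hirota-type equations in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferapontov, Novikov and Roustemoglou classified discrete conservation laws and discrete quasilinear equations in 3D by testing, up to the order $\epsilon^2$, whether hydrodynamic reductions of the dispersionless limit survive discretisation. We solve this problem for arbitrary nonlinear equations $F(\triangle_iu;\,\epsilon\triangle_{ij}u)=0$, and to all orders in $\epsilon$. A non-degenerate equation inherits its regular one-phase reductions if and only if it belongs to one explicit family of octahedron equations. Integrability of the dispersionless limit is not assumed. Every member of the family inherits all regular $N$-phase reductions, for every $N$. The same holds for the KP equation, as conjectured by Ferapontov and Moro.
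\end{abstract}

\section{Introduction}

The lattice KP, mKP, Schwarzian KP and Toda equations are instances of a single formula. Take a non-zero polynomial $Q(z)=q_2z^2+q_1z+q_0$ and three solutions $p_1,p_2,p_3$ of the Riccati equation $p'=Q(p)$. In a region where the values $p_i(u_i)$ are pairwise distinct, the PDE
\begin{equation}
\sum_{(ijk)}[p_i(u_i)-p_j(u_j)]\,u_{ij}=0
\label{dmaster}
\end{equation}
has the discrete counterpart
\begin{equation}
\sum_{(ijk)}(P_i-P_j)\Big(S_{ij}+\frac{\epsilon}{2}\,Q'(P_k)S_{ik}S_{jk}\Big)=0,
\label{master}
\end{equation}
where
$$
P_i=p_i(\triangle_iu),\qquad S_{ij}=\frac{2}{\epsilon\nu}\tanh\frac{\epsilon\nu\,\triangle_{ij}u}{2},\qquad \nu^2=q_1^2-4q_0q_2,
$$
and $S_{ij}=\triangle_{ij}u$ if $\nu=0$. Here $(ijk)$ runs over the cyclic permutations of $(123)$, subscripts of $u(x^1,x^2,x^3)$ denote partial derivatives, $T_i$ is the shift $x^i\to x^i+\epsilon$, and $\triangle_i=(T_i-1)/\epsilon$, $\triangle_{ij}=\triangle_i\triangle_j$. The choices $Q=1,\ z,\ -z^2$ give the lattice KP, mKP and Schwarzian KP equations.

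Ferapontov, Moro and Novikov \cite{FerM,FMN} proposed to call a dispersive equation in 3D integrable if it inherits the hydrodynamic reductions of its dispersionless limit. Ferapontov, Novikov and Roustemoglou \cite{FNR} applied this idea to the two classes
\begin{equation}
\triangle_1f+\triangle_2g+\triangle_3h=0\qquad\text{and}\qquad \sum f_{ij}\,\triangle_{ij}u=0,
\label{old}
\end{equation}
with $f,g,h,f_{ij}$ depending on $\triangle_1u,\triangle_2u,\triangle_3u$. They found seven octahedron equations in the first class, and only the lattice KP equation in the second. Their proof uses the dispersionless integrability conditions of \cite{BFT}, obtains a finite-dimensional space of candidates from the conservative form, and tests inheritance up to the order $\epsilon^2$. Classifications based on a different criterion, multidimensional consistency, were given in \cite{ABS,TW}.

\medskip

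The first result of this paper (Theorem 1, Sect.~3) concerns the general equation
\begin{equation}
F(\triangle_iu;\ \epsilon\triangle_{ij}u)=0,\qquad 1\le i\le j\le 3,
\label{gen}
\end{equation}
where $F(a;s)$ is any analytic function of nine variables with $F(a;0)=0$. In terms of $u/\epsilon$, this is the most general autonomous relation between the ten values $u,\,T_iu,\,T_iT_ju$ which is invariant under $u\to u+const$ and is satisfied by linear functions. It contains both classes (\ref{old}). We prove that a non-degenerate equation (\ref{gen}) inherits its regular one-phase reductions if and only if it is equivalent to (\ref{master}). Thus the list of \cite{FNR} remains complete in this much larger class. The conservative form, the octahedral stencil and the integrability of the dispersionless limit all become conclusions.

\medskip

The second result (Theorem 2, Sect.~4) is that (\ref{master}) inherits every regular $N$-phase reduction, for every $N$ and to every order in $\epsilon$. In particular, the $\epsilon^2$-test of \cite{FNR} is sufficient for the classes (\ref{old}). The proof also applies to the KP equation (Theorem 3). In that case the statement was conjectured in \cite{FerM}, where it was checked up to $\epsilon^6$ for $N=1$ and at the order $\epsilon^2$ for $N=2$. We are not aware of an earlier all-order proof for either equation.

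\medskip

Our tools are the symbolic representation of differential polynomials \cite{GD,MN}, the principle that interaction coefficients must vanish on resonances \cite{ZS}, and the soliton tau-function \cite{Hirota,Miwa,JM}. Obtaining reductions by placing the soliton parameters on a curve is a classical device \cite{JM}. What we add is that arbitrary symmetric formal curves give closed {\it local} evolution systems, and that every regular hydrodynamic reduction is the limit of such a system. Definitions are recalled in Sect.~2, and the Appendix proves that the coefficients of the deformations are analytic. All series in $\epsilon$ are formal. Equations involving $T_1T_2T_3u$, such as those of BKP type, are not treated.

\section{Preliminaries: hydrodynamic reductions and their deformations}

We work locally, with holomorphic functions. Dividing (\ref{gen}) by $\epsilon$ and expanding gives
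\begin{equation}
\sum f_{ij}(a)\,u_{ij}+\sum_{m\ge1}\epsilon^mE_m=0,\qquad a=(u_1,u_2,u_3),
\label{exp}
\end{equation}
where $E_m$ is a polynomial in the derivatives of $a$ of {\it degree} $m+1$, the degree being the total number of differentiations. We regard $f_{ij}$ as a symmetric bilinear form $f$, write $\nabla_Xf$ for its derivative along a vector $X$ in $a$-space, and put
$$
\Gamma(X)=(\nabla_Xf)(X,X).
$$
As in \cite{FNR}, the equation is called {\it non-degenerate} if $\det f\ne0$ and its limit is not linearly degenerate. The latter means that $\Gamma$ does not vanish identically on the null cone $f(X,X)=0$. We stay in a region where both conditions hold at every point.

Put $x=x^1$ and $\partial_\alpha=\partial/\partial R^\alpha$. An {\it $N$-phase reduction} of the dispersionless limit is a system
$$
u_i=A_i(R^1,\dots,R^N),\qquad R^\alpha_{x^i}=\xi^\alpha_i(R)\,R^\alpha_x,\qquad \xi_1^\alpha=1,
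$$
such that \cite{FK,BFT}
\begin{equation}
\partial_\alpha A=\xi^\alpha\,\partial_\alpha A_1,\qquad f(\xi^\alpha,\xi^\alpha)=0,\qquad \partial_\beta\xi^\alpha\parallel\xi^\beta-\xi^\alpha\quad(\beta\ne\alpha).
\label{red}
\end{equation}
We call it {\it regular} if the $\xi^\alpha$ are pairwise distinct, $\partial_\alpha A_1\ne0$ and $\Gamma(\xi^\alpha)\ne0$. A one-phase reduction is just a null curve in $a$-space. The limit is {\it integrable} if, for every $N$, its reductions depend on $N$ arbitrary functions of one variable \cite{FK}.

Since the null conic is smooth, $f(\xi^\alpha,\xi^\beta)\ne0$ for $\alpha\neq\beta$, and any three of the $\xi^\alpha$ are linearly independent. By (\ref{red}), $\partial_\alpha\partial_\beta A$ lies in the span of $X=\partial_\alpha A$ and $Y=\partial_\beta A$. Differentiating the null condition, we get
\begin{equation}
2f(\xi^\alpha,\partial_\alpha\xi^\alpha)=-\Gamma(\xi^\alpha)\,\partial_\alpha A_1
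\label{nl}
\end{equation}
and the Gibbons--Tsarev system \cite{GT,BFT}
\begin{equation}
2f(X,Y)\,\partial_\alpha\partial_\beta A=-(\nabla_Yf)(X,X)\,Y-(\nabla_Xf)(Y,Y)\,X,\qquad\alpha\ne\beta.
\label{GT}
\end{equation}
Hence the Taylor series of a regular reduction is determined by the restrictions of $A$ to the coordinate axes.

A reduction is {\it inherited} by (\ref{exp}) if it has a deformation
\begin{equation}
u_i=A_i(R)+\sum_{m\ge1}\epsilon^mA_{i,m},\qquad R^\alpha_{x^i}=\xi_i^\alpha R^\alpha_x+\sum_{m\ge1}\epsilon^mV^\alpha_{i,m},
\label{def}
\end{equation}
such that the flows commute, $(u_i)_{x^j}=(u_j)_{x^i}$, and (\ref{exp}) holds identically. Here $A_{i,m}$ and $V^\alpha_{i,m}$ are polynomials in $R_x,R_{xx},\dots$ of degrees $m$ and $m+1$, with coefficients holomorphic in $R$, and $V^\alpha_{1,m}=0$. If the coefficients are merely formal power series in $R$, we speak of a {\it formal reduction}. Miura transformations $R\to R+\sum\epsilon^mM_m$, $\deg M_m=m$, preserve these notions. The power of $\epsilon$ can be recovered from the degree, so we set $\epsilon=1$ whenever convenient.

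\medskip

\noindent{\bf Example.} For (\ref{dmaster}) we have $f(X,X)=\sum_{(ijk)}(p_i-p_j)X_iX_j$, where $p_i$ stands for $p_i(a_i)$. The null directions are the three coordinate axes and $(1,1,1)$, on which $\Gamma$ vanishes, and the directions of
$$
\theta(z)=\Big(\frac1{z-p_1},\frac1{z-p_2},\frac1{z-p_3}\Big).
$$
With $V=(p_1-p_2)(p_2-p_3)(p_3-p_1)$, Lagrange interpolation gives
$$
\Gamma(\theta)=\theta_1\theta_2\theta_3\sum_{(ijk)}Q(p_i)(p_j-p_k)\theta_i=-V\,Q(z)\,(\theta_1\theta_2\theta_3)^2.
$$
So (\ref{master}) is non-degenerate. A regular reduction has $\xi^\alpha\parallel\theta(\zeta_\alpha)$, where the numbers $\zeta_\alpha$ are distinct and {\it admissible}, that is, $\zeta_\alpha\ne p_i$ and $Q(\zeta_\alpha)\ne0$.

\section{Discrete second order nonlinear equations in 3D}

Two equations (\ref{gen}) are called equivalent if they differ, near $s=0$, by a non-vanishing factor.

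\begin{theorem}
For a non-degenerate equation (\ref{gen}) the following conditions are equivalent:
\begin{itemize}
\item[(a)] all regular one-phase reductions are inherited;
\item[(b)] the dispersionless limit is integrable, and all regular $N$-phase reductions are inherited, for every $N$;
\item[(c)] the equation is equivalent to one of the form (\ref{master}).
\end{itemize}
Up to $u\to\alpha u+\alpha_ix^i$ and permutations of the $x^i$, there are eight such equations over $\C$.
\begin{center}
\upshape
\begin{tabular}{|l|l|l|l|}
\hline
$Q$ & $p_1,\ p_2,\ p_3$ & Equation & Case in \cite{FNR}\\ \hline
$1$ & $u_1,\ u_2,\ u_3$ & lattice KP & 4\\
$z$ & $e^{u_1},\ e^{u_2},\ e^{u_3}$ & lattice mKP & 5\\
$z$ & $e^{u_1},\ e^{u_2},\ 0$ & lattice Toda & 3, $\alpha=0$\\
$-z^2$ & $1/u_1,\ 1/u_2,\ 1/u_3$ & Schwarzian KP & 6\\
$-z^2$ & $1/u_1,\ 1/u_2,\ 0$ & & 2\\
$1-z^2$ & $\coth u_1,\ \coth u_2,\ \coth u_3$ & lattice spin & 7\\
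$1-z^2$ & $\coth u_1,\ \coth u_2,\ 1$ & generalised Toda & 3, $\alpha\ne0$\\
$1-z^2$ & $\coth u_1,\ 1,\ -1$ & & 1\\ \hline
\end{tabular}
\end{center}
\end{theorem}

\noindent{\bf Remark.} For $Q=z$, equation (\ref{master}) is equivalent to $\sum_{(ijk)}(P_i-P_j)e^{\epsilon\triangle_{ij}u}=0$. For $q_2\ne0$, expanding the products shows that it is equivalent to
\begin{equation}
\prod_{(ijk)}\Big(1-\frac\epsilon2Q'(P_i)S_{ij}\Big)=\prod_{(ijk)}\Big(1-\frac\epsilon2Q'(P_j)S_{ij}\Big).
\label{prod}
\end{equation}
Written in terms of shifts of $e^{\pm\nu u/\epsilon}$ (of $u$, if $\nu=0$), these are the octahedron equations of \cite{FNR}.

\medskip

\centerline{\bf Proof of Theorem 1:}

\medskip

An affine change of $z$ and a rescaling of $u$ bring $Q$ to one of $1,\,z,\,-z^2,\,1-z^2$. Each $p_i$ is then either a root of $Q$ or a translate of one fixed non-constant solution, which gives the table. The equations (\ref{dmaster}) are known to be integrable \cite{BFT,FNR}, so (c)$\Rightarrow$(b) follows from Theorem 2. The implication (b)$\Rightarrow$(a) is trivial. We prove (a)$\Rightarrow$(c) in four steps.

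\begin{itemize}
\item[\bf Step 1.] We find the form of the dispersion relation.
\item[\bf Step 2.] We compare the equation, at one point, with a member of the family (\ref{master}).
\item[\bf Step 3.] We show that the first discrepancy cannot depend on second differences alone.
\item[\bf Step 4.] We show that the dispersionless limits coincide, and conclude.
\end{itemize}
Step 2 uses Proposition 1 of Sect.~4, whose proof is independent of this section.

Set $\epsilon=1$, fix a point $a^0$, and write $u=\sum a_i^0x^i+U$. The equation becomes a series $E$ in the derivatives of $U$, whose linear part has the symbol
$$
\cD(\kappa)=f(e^\kappa-1,e^\kappa-1).
$$
Here $f$ is taken at $a^0$, and the exponential acts componentwise. After a Miura transformation, a deformed regular one-phase reduction through $a^0$ reads
$$
U_i=W_i,\qquad W_1=v,\qquad v_{x^i}=\partial_xW_i,
$$
where the $W_i$ are formal series in $v,v_x,\dots$ without constant term. In this proof, the {\it order} of a term is its degree of homogeneity in $U$ or $v$. The {\it symbol} of an expression of order $n$ is the coefficient of $e_1\cdots e_n$ after the substitution $\partial_x^sv\to\sum_{l=1}^nk_l^se_l$. It determines the expression.

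Write the symbol of the linear part of $W$ as $\kappa(k)/k$. Then $\kappa(k)=\xi k+\dots$ satisfies $\kappa_1=k$ and $\cD(\kappa(k))=0$. We call it the {\it dispersion curve}. Put
$$
K=\sum_lk_l,\qquad \bK=\sum_l\kappa(k_l),\qquad \delta=\bK-\kappa(K).
$$

\begin{lemma}
Let $W,\tilde W$ be formal one-phase reductions of two equations $E=0$, $\tilde E=0$. Suppose that $E-\tilde E$ and $W-\tilde W$ have no terms of order less than $n$, where $n\ge2$. Let $G$ and $X$ be the symbols of their parts of order $n$, the former evaluated on the linearised reduction. Then
\begin{equation}
\cD(\bK)\,X=-G\,\delta.
\label{key}
\end{equation}
\end{lemma}

\noindent{\it Proof.} If $\delta=0$, both sides vanish, so let $\delta\ne0$. The two expressions for $U_{ij}=(W_j)_{x^i}$ differ, at order $n$, by the symbol $\bK_iX_j+\kappa_j(K)X_i$. Symmetry in $i,j$ gives $\delta_iX_j=\delta_jX_i$, so $X=Y\delta$ with $Y$ a ratio of power series. By induction on the multi-index $I$, the two expressions for $\partial^IU$ differ by $(\bK^I-\kappa(K)^I)Y$. Subtracting the equations and using $\cD(\kappa(K))=0$, we get $\cD(\bK)Y+G=0$. \hfill$\square$

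\medskip

\noindent{\bf Step 1.} Take a regular one-phase reduction $A(v)$ with $A(0)=a^0$, $A'(0)=\xi$. By (\ref{nl}), the vector $A''=A''(0)$ lies on the line
$$
\ell=\{Y:\ Y_1=0,\ 2f(\xi,Y)=-\Gamma(\xi)\},
$$
and every point of $\ell$ occurs for some null curve. The direction of $\ell$ is not null, because the only null vectors orthogonal to $\xi$ are the multiples of $\xi$.

Apply Lemma 1 with $n=2$, taking for $\tilde E,\tilde W$ the linear parts of $E,W$. Then $X(0)=A''\ne0$. With $\eta^l=(e^{\kappa(k_l)}-1)/k_l$ we have
\begin{equation}
G=k_2(\nabla_{\eta^1}f)(\eta^2,\eta^2)+k_1(\nabla_{\eta^2}f)(\eta^1,\eta^1)+k_1k_2\,G_0(\eta^1,\eta^2)=\Gamma(\xi)K+\dots,
\label{vertex}
\end{equation}
where the polynomial $G_0$ comes from the terms of $F$ quadratic in $s$.

Expand $\cD(\kappa)=f(\kappa,\kappa)+g(\kappa)+\dots$, where $g(\kappa)=\sum f_{ij}\kappa_i^2\kappa_j$, and suppose that $g(\xi)\ne0$. If $\kappa=\xi k+\beta k^2+\dots$, then $2f(\xi,\beta)=-g(\xi)$, and
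$$
\delta=-2k_1k_2\beta+\dots,\qquad \cD(\bK)=2g(\xi)k_1k_2K+\dots
$$
The lowest terms of (\ref{key}) give $\beta=g(\xi)A''/\Gamma(\xi)$.

Now put $k_1=-k_2=k$. Then $\bK=\delta=2\beta k^2+\dots$. By (\ref{vertex}), $G=L(\beta)k^2+\dots$, where $L$ is an affine function depending only on $F$, $a^0$ and $\xi$. The $k^4$-terms of (\ref{key}) give
$$
2\Gamma(\xi)f(\beta,\beta)=-g(\xi)L(\beta).
$$
As $A''$ runs over $\ell$, the left hand side has degree exactly two and the right hand side is affine. This is a contradiction.

Therefore $g$ vanishes on an open part of the null cone, and so on all of it. This says that the vector field $\sum\kappa_i^2\,\partial/\partial\kappa_i$ is tangent to the cone. In the coordinates $1/\kappa_i$ the cone is thus invariant under dilations and under translations along $(1,1,1)$. Hence it lies in a plane $\sum b_i/\kappa_i=0$ with $\sum b_i=0$, and $f(X,X)$ is proportional to $b_1X_2X_3+b_2X_1X_3+b_3X_1X_2$. All $b_i$ are non-zero, since $\det f\ne0$. Solving the equation for $s_{12}$, we may assume that
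\begin{equation}
F=s_{12}-\chi(a)s_{13}-(1-\chi(a))s_{23}+O(s^2),\qquad \chi\ne0,1,
\label{normal}
\end{equation}
where the remainder does not contain $s_{12}$.

\medskip

\noindent{\bf Step 2.} Write (\ref{master}) in the form (\ref{normal}) as $\tilde F=0$, with $\tilde\chi=(p_3-p_1)/(p_2-p_1)$. An affine change of $z$ gives $(p_1,p_2,p_3)=(0,1,\tilde\chi)$ at any chosen point, and then
\begin{equation}
\nabla\tilde\chi=\big((\tilde\chi-1)Q(0),\ -\tilde\chi\,Q(1),\ Q(\tilde\chi)\big).
\label{jet}
\end{equation}
So there is a unique member $\tilde F$ of the family such that $\tilde\chi$ and $\chi$ have the same value and gradient at $a^0$. Non-degeneracy implies $Q\not\equiv0$.

Take a deformed regular one-phase reduction of $F=0$. By the Example, $\xi\parallel\theta(\zeta)$, where $\zeta$ can be any admissible number. Since $e^{\kappa(k)}-1$ is null, it equals $t\,\theta(\mu)$ for some series $t(k),\mu(k)$ with $t(0)=0$, $t'(0)\ne0$, $\mu(0)=\zeta$. With $\lambda=\mu+t$ this means
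\begin{equation}
e^{\kappa_i}=\frac{\lambda-p_i}{\mu-p_i}.
\label{curve}
\end{equation}

We claim that $\lambda(-k)=\mu(k)$. Let $n=2$, $\lambda_l=\lambda(k_l)$, $\mu_l=\mu(k_l)$. Then $e^{\bK_i}-1=\phi(p_i)/B(p_i)$, where $B=(z-\mu_1)(z-\mu_2)$ and $\phi=(z-\lambda_1)(z-\lambda_2)-B$. Every affine function $\phi$ satisfies
$$
\sum_{(ijk)}(p_i-p_j)\phi(p_i)\phi(p_j)B(p_k)=-V\phi(\mu_1)\phi(\mu_2);
$$
by translation and scaling it is enough to check this for $\phi=z$. Hence, up to an invertible series,
$$
\cD(\bK)=k_1k_2(\lambda_1-\mu_2)(\lambda_2-\mu_1).
$$
The series (\ref{vertex}) has the linear term $\Gamma(\xi)K$, so it is prime and divides neither $k_1$ nor $k_2$. It divides $\cD(\bK)$, by (\ref{key}) and $X(0)\ne0$. Being symmetric, it divides both $\lambda_1-\mu_2$ and $\lambda_2-\mu_1$. By (\ref{curve}) it then divides $\bK$, and in particular $K$. So it equals $K$ times an invertible series, and the claim follows.

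Consequently, $\kappa$ and $t$ are odd in $k$, and
\begin{equation}
\lambda=c(t)+\frac t2,\qquad \mu=c(t)-\frac t2,\qquad c(t)=\zeta+c_1t^2+c_2t^4+\dots
\label{sym}
\end{equation}
With $\theta$ and its derivatives taken at $\zeta$, we obtain
\begin{equation}
\kappa=\theta\,t+b\,t^3+\dots,\qquad b=c_1\theta'+\frac{\theta''}{24},\qquad f(\theta,b)=-\frac{f(\theta',\theta')}{24}\ne0.
\label{cubic}
\end{equation}
In terms of $k$, this reads $\kappa=\xi k+\beta k^3+\dots$ with a new vector $\beta$ such that $f(\xi,\beta)\ne0$. So, for every $n\ge2$,
\begin{equation}
\delta=\Big(\sum k_l^3-K^3\Big)\beta+\dots,\qquad \cD(\bK)=2f(\xi,\beta)\,K\Big(\sum k_l^3-K^3\Big)+\dots
\label{low}
\end{equation}

By Proposition 1, $\tilde F=0$ has a formal reduction $\tilde W$ with the same dispersion curve. Suppose that $F-\tilde F$ has no terms of order less than $n$ in $(a-a^0,s)$. Since $\cD(\bK)\ne0$, Lemma 1 shows inductively that $W-\tilde W$ has no terms of order less than $n$ either. Thus (\ref{key}) holds at order $n$.

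\medskip

\noindent{\bf Step 3.} Suppose that the lowest order part of $F-\tilde F$ is a non-zero form of degree $n\ge2$ in $s$ alone. Up to an invertible factor, its symbol is
$$
G=t_1\cdots t_n\,\Pi(\mu_1,\dots,\mu_n),\qquad t_l=t(k_l),
$$
where $\Pi(z_1,\dots,z_n)$ is the polarisation of the form, evaluated on the matrices $\theta(z_l)\otimes\theta(z_l)$. The matrices $\theta(z)\otimes\theta(z)$ span the hyperplane $\sum f_{ij}s_{ij}=0$. The form is non-zero on this hyperplane, as it does not contain $s_{12}$. So $\Pi$ is a non-zero rational function, independent of the reduction.

Choose an admissible $\zeta$ near which the order of vanishing of $\Pi$ at $(\zeta,\dots,\zeta)$ is constant. The lowest Taylor term $\Pi_0$ of $\Pi$ at this point is then invariant under translations along $(1,\dots,1)$. The lowest term of $G$ is a non-zero multiple of $k_1\cdots k_n\Pi_0(k_1,\dots,k_n)$, and by (\ref{key}), (\ref{low}) it is divisible by $K$. But a translation invariant polynomial which vanishes on $K=0$ is zero. This case is therefore impossible.

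\medskip

\noindent{\bf Step 4.} By the choice of $\tilde F$, the quadratic part of $F-\tilde F$ depends on $s$ alone, so it vanishes by Step 3. Hence $W$ and $\tilde W$ agree up to order two. By Proposition 1, $A''$ is then determined by $\zeta$ and $c_1$. As $A''$ runs over $\ell$, the coefficient $c_1$ must therefore take infinitely many values, for each admissible $\zeta$.

Consider (\ref{key}) with $n=3$. Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of $t_1,t_2,t_3$, and $\Omega=(t_1+t_2)(t_2+t_3)(t_3+t_1)$. Since $\kappa$ is odd, $\delta=\Omega\,\delta_0$, and $\delta_0(0)\ne0$ by (\ref{low}). Expanding $\cD(\kappa(K)+\delta)$ in $\delta$ gives $\cD(\bK)=\Omega\,\cD_0$, where $\cD_0$ is $K$ times an invertible series, plus a multiple of $\Omega$. By (\ref{key}), $G$ vanishes on the formal surface $\cD_0=0$, which has the form
$$
\sigma_1=\omega\,\sigma_3+O(t^4).
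$$
On this surface $\bK=\sigma_3(\omega\theta+3b)+O(t^4)$, so $\omega\theta+3b$ is null. By (\ref{cubic}),
$$
\omega=36\,\frac{f(b,b)}{f(\theta',\theta')}=36c_1^2+O(c_1).
$$
Here and below, $O(c_1)$ denotes an affine function of $c_1$ which does not involve $c_2,c_3,\dots$

Let $\varphi$ be the Hessian of $\tilde\chi-\chi$ at $a^0$, and put $\vartheta=\theta_3(\theta_1-\theta_2)\ne0$. Up to an invertible factor, $G$ equals
$$
\Pi=\sum_{(ijk)}t_k\,\vartheta(\mu_k)\,\varphi\big(\theta(\mu_i),\theta(\mu_j)\big)+\sum_{(ijk)}t_it_j\,\Pi_2(\mu_i,\mu_j;\mu_k)+\sigma_3\,\Pi_3(\mu_1,\mu_2,\mu_3).
$$
The rational functions $\Pi_2,\Pi_3$ come from the terms of $F-\tilde F$ which are quadratic and cubic in $s$. They do not depend on the reduction, and $\Pi_2$ is symmetric in its first two arguments. Write $\Pi=\sum\pi_{lmn}\sigma_1^l\sigma_2^m\sigma_3^n$. Its vanishing on the surface gives
$$
\pi_{010}=0,\qquad \pi_{001}+\omega\,\pi_{100}=0.
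$$
We have $\pi_{100}=\vartheta(\zeta)\varphi(\theta,\theta)$ and $\pi_{001}=O(c_1)$, while $\omega$ is quadratic in $c_1$. Hence $\pi_{100}=0$ for all admissible $\zeta$, so that $\varphi=\varkappa f$ for some constant $\varkappa$. The terms of degrees four and five now give
\begin{equation}
\pi_{020}=0,\qquad \pi_{011}+\omega\,\pi_{110}=0.
\label{45}
\end{equation}

Put $y_l=\mu_l-\zeta$. Then $f(\theta(\mu_i),\theta(\mu_j))=-\frac12f(\theta',\theta')(y_i-y_j)^2+\dots$, and $\pi_{010}=0$ says that $\Pi_2$ vanishes on the diagonal. As a series in $t$ and $y$, $\Pi$ therefore starts with
$$
\gamma_1\sum_{(ijk)}t_k(y_i-y_j)^2+\gamma_2\sum_{(ijk)}t_it_j(y_i+y_j-2y_k)+\gamma_3\sigma_3,
$$
where $\gamma_1$ is a non-zero multiple of $\varkappa$. We substitute $y_l=-t_l/2+c_1t_l^2+O(t_l^4)$ and use the cyclic sums
$$
\sum t_k(t_i-t_j)^2=\sum t_it_j(t_i+t_j-2t_k)=\sigma_1\sigma_2-9\sigma_3
$$
and, modulo $\sigma_1$,
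$$
\sum t_k^2(t_i-t_j)^2=2\sigma_2^2,\qquad \sum t_it_j(t_i^2+t_j^2-2t_k^2)=-2\sigma_2^2,\qquad \sum t_k^3(t_i-t_j)^2=3\sigma_2\sigma_3.
$$
The result is
$$
\pi_{110}=\frac{\gamma_1}4-\frac{\gamma_2}2,\qquad \pi_{020}=2(\gamma_1-\gamma_2)c_1+const,\qquad \pi_{011}=3\gamma_1c_1^2+O(c_1).
$$
The first relation (\ref{45}) gives $\gamma_2=\gamma_1$. The coefficient of $c_1^2$ in the second gives $3\gamma_1-9\gamma_1=0$. Thus $\varphi=0$.

By (\ref{jet}), all functions $\tilde\chi$ satisfy one and the same system ${\rm Hess}\,\tilde\chi=H(\tilde\chi,\nabla\tilde\chi)$, with $H$ holomorphic for $\tilde\chi\ne0,1$. We have shown that $\chi$ satisfies this system at the arbitrary point $a^0$. Its solutions are determined by their value and gradient at a point, so $\chi\equiv\tilde\chi$ and $F-\tilde F=O(s^2)$.

If $F\ne\tilde F$, move $a^0$ to a nearby point at which the part of $F-\tilde F$ of lowest degree in $s$ does not vanish. This is the case excluded in Step 3. Hence $F=\tilde F$, and Theorem 1 is proved.

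\section{Deformations of $N$-phase reductions to all orders}

\begin{theorem}
For every $N$, each regular $N$-phase reduction of (\ref{dmaster}) is inherited by (\ref{master}).
\end{theorem}

\centerline{\bf Proof of Theorem 2:}

\begin{itemize}
\item[\bf Step 1.] We construct solitons whose parameters lie on $N$ curves of the form (\ref{sym}).
\item[\bf Step 2.] We show that they all satisfy one $N$-component evolution system.
\item[\bf Step 3.] We choose the curves so that the limit of this system is the given reduction.
\item[\bf Step 4.] We pass from formal to holomorphic coefficients.
\end{itemize}

Set $\epsilon=1$. Let the given reduction have $A(0)=a^0$ and $\xi^\alpha(0)\parallel\theta(\zeta_\alpha)$. For use in Step 4 we allow $d\ge3$ lattice directions. For $j>3$ we put $a_j^0=0$ and take solutions $p_j$ of $p'=Q(p)$ with generic initial values. As before, $p_i$ also denotes the number $p_i(a_i^0)$.

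\medskip

\noindent{\bf Step 1.} Fix even formal series $c^\alpha(t)=\zeta_\alpha+c_1^\alpha t^2+\dots$ for $\alpha=1,\dots,N$. A {\it configuration} consists of $n$ solitons, the $l$-th of which has a {\it colour} $\alpha_l\in\{1,\dots,N\}$ and the parameters
$$
\lambda_l=c^{\alpha_l}(t_l)+\frac{t_l}2,\qquad \mu_l=c^{\alpha_l}(t_l)-\frac{t_l}2.
$$
We work over the field of fractions of $\C[[t_1,\dots,t_n]]$, with commuting variables $e_l$ such that $e_l^2=0$. Put
$$
\tau=\sum_{I\subset\{1,\dots,n\}}\ \prod_{l\in I}e_l\prod_{\substack{l,m\in I\\ l<m}}C_{lm},
$$
$$
C_{lm}=\frac{(\lambda_l-\lambda_m)(\mu_l-\mu_m)}{(\lambda_l-\mu_m)(\mu_l-\lambda_m)}=1+\frac{t_lt_m}{(\lambda_l-\mu_m)(\mu_l-\lambda_m)}.
$$
For different colours the denominator of $C_{lm}$ is invertible. For equal colours it is $(t_l+t_m)^2$ times an invertible series, because $c^\alpha$ is even.

For a function $h(z)$ holomorphic near $\zeta_1,\dots,\zeta_N$, define a derivation $D_h$ by $D_he_l=(h(\lambda_l)-h(\mu_l))e_l$. The operator $T_{[p]}=\exp D_{\ln(z-p)}$ multiplies $e_l$ by $(\lambda_l-p)/(\mu_l-p)$. It is classical \cite{Hirota,Miwa} that, for arbitrary $\lambda_l,\mu_l$, the function $\tau$ satisfies the Hirota--Miwa equation
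\begin{equation}
(p-q)\tau_{pq}\tau_r+(q-r)\tau_{qr}\tau_p+(r-p)\tau_{rp}\tau_q=0,
\label{HM}
\end{equation}
where a subscript $p$ denotes the action of $T_{[p]}$. Take
$$
h_0=\int\frac{dz}{Q(z)},\qquad h_i=\ln(z-p_i),\qquad D_i=D_{h_i},\qquad U=\frac{e^{\nu D_0}-1}{\nu}\ln\tau,
$$
and identify $\partial/\partial x^i$ with $D_i$ for $1\le i\le d$. We claim that $u=\sum a_i^0x^i+U$ solves (\ref{master}) for each triple of directions.

Suppose first that $Q=q_2(z-\rho)(z-\rho')$, with $\nu=q_2(\rho'-\rho)\ne0$ and $Q(p_i)\ne0$. With $\psi=T_{[\rho]}^{-1}\tau$ we have $e^{\nu U}=\psi_{\rho'}/\psi_\rho$. Integration of the Riccati equation gives
\begin{equation}
\frac{P_i-\rho'}{P_i-\rho}=\frac{p_i-\rho'}{p_i-\rho}\,e^{\nu\triangle_iU},\qquad
\frac{P_i-\rho}{T_jP_i-\rho}=\frac{1-\frac12Q'(P_i)S_{ij}}{1-\frac12\nu S_{ij}}.
\label{ric}
\end{equation}
The first of these relations, together with (\ref{HM}) for $\psi$ and the triple $p_i,\rho,\rho'$, yields
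$$
P_i-\rho=(p_i-\rho)\,\frac{\psi_{\rho'}}{\psi_{\rho\rho'}}\ T_i\Big(\frac{\psi_\rho}{\psi}\Big).
$$
Hence $\prod_{(ijk)}(T_jP_i-\rho)=\prod_{(ijk)}(T_iP_j-\rho)$. By the second relation (\ref{ric}), this is (\ref{prod}).

In general, multiply the left hand side of (\ref{master}) by $\prod_{l<m}(t_l+t_m)^2$. This gives a series in $t$ and $e$ whose coefficients are continuous in $(Q,\nu)$ as long as $Q(\zeta_\alpha)\ne0$. So the remaining cases follow by continuity.

\medskip

\noindent{\bf Step 2.} We call the expressions $\langle g,h\rangle=D_gD_h\ln\tau$ {\it fields}. Fix $g$ with all $g'(\zeta_\alpha)\ne0$, and put $D=D_g$. A formal series in finitely many fields and their $D$-derivatives can be evaluated on any configuration. Indeed, fields are nilpotent, $D$ raises the order in $t$, and $\prod_{l<m}(t_l+t_m)^2$ is a common denominator.

\begin{lemma}
If such a series $X$ vanishes on all configurations with fewer than $n$ solitons, then on each $n$-soliton configuration $X=X_n\,e_1\cdots e_n$ with $X_n\in(t_1\cdots t_n)^2\,\C[[t_1,\dots,t_n]]$.
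\end{lemma}

\noindent{\it Proof.} Setting $e_l=0$ removes a soliton, so only $e_1\cdots e_n$ can occur. We examine $X_n$ in the localisations of $\C[[t]]$ at the primes $t_l+t_m$ and $t_l$.

Let $\pi=t_l+t_m$ with $\alpha_l=\alpha_m$. A hat will denote the value on the configuration without these two solitons. Let $\mathcal{C}_l$ be the automorphism $e_r\to C_{lr}e_r$ of the remaining variables, so that
$$
\tau=\hat\tau+e_l\,\mathcal{C}_l\hat\tau+e_m\,\mathcal{C}_m\hat\tau+C_{lm}e_le_m\,\mathcal{C}_l\mathcal{C}_m\hat\tau.
$$
At $\pi=0$ we have $(\lambda_m,\mu_m)=(\mu_l,\lambda_l)$, and so $C_{lr}C_{mr}=1$. Thus $\mathcal{C}_l\mathcal{C}_m=1+\pi\Lambda+O(\pi^2)$, where $\Lambda$ is a derivation which multiplies each $e_r$ by a scalar. Modulo terms regular at $\pi$,
$$
\ln\tau\equiv C_{lm}e_le_m\,(1+\pi\Lambda\ln\hat\tau).
$$
Now $C_{lm}=O(\pi^{-2})$ and $D_h(e_le_m)=O(\pi)$. So every field, and every derivative of a field, has the form
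$$
\phi=\phi^{\rm reg}+\pi C_{lm}e_le_m\,\Lambda\hat\phi,
$$
where $\phi^{\rm reg}$ is regular at $\pi$ and reduces to $\hat\phi$ at $e_l=e_m=0$. By the Leibniz rule, $X$ has the same form. As $\hat X=0$, it is regular at $\pi$. Hence $X_n$ has no poles.

Next remove the $l$-th soliton only. We have $\mathcal{C}_l=1+t_l\Lambda+O(t_l^2)$ with another such derivation $\Lambda$, and
$$
\ln\tau=\ln\hat\tau+e_l\,(1+t_l\Lambda\ln\hat\tau)+O(t_l^2).
$$
Since $D_he_l=O(t_l)$, we get $\phi=\hat\phi+t_le_l\Lambda\hat\phi+O(t_l^2)$. Therefore $X=\hat X+t_le_l\Lambda\hat X+O(t_l^2)=O(t_l^2)$. \hfill$\square$

\begin{lemma}
Let $v^\beta=\langle g,z^\beta\rangle$, $\beta=1,\dots,N$. For each field there is a unique formal series in the variables $D^sv^\beta$ which coincides with it on all configurations.
\end{lemma}

\noindent{\it Proof.} On one soliton of colour $\alpha$, $D$ is multiplication by $k=g'(\zeta_\alpha)t+\dots$, and $v^\beta=t^2m_\alpha^\beta(k)\,e$. The matrix $m_\alpha^\beta(0)=\beta\zeta_\alpha^{\beta-1}g'(\zeta_\alpha)$ is invertible. Put $w=m(D)^{-1}v$. The part of $D^sw^\alpha$ linear in $e$ is $\sum t_l^2k_l^se_l$, summed over the solitons of colour $\alpha$.

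Series which are homogeneous of order $n$ in $w$ vanish on configurations with fewer than $n$ solitons. Their coefficients at $e_1\cdots e_n$ identify them with the families of elements of $(t_1\cdots t_n)^2\C[[t]]$, one for each colouring, which are symmetric under relabelling of solitons. This proves uniqueness. For existence, suppose that the field has been matched on configurations with fewer than $n$ solitons. By Lemma 2, the error on $n$ solitons is such a family, so it is removed by a term of order $n$. \hfill$\square$

\medskip

Now take $g=h_1$, so that $D=\partial_x$. By Lemma 3, the right hand sides of
\begin{equation}
v^\beta_{x^i}=\partial_x\langle h_i,z^\beta\rangle,\qquad u_i=a_i^0+\frac{e^{\nu D_0}-1}{\nu D_0}\,\langle h_i,h_0\rangle
\label{system}
\end{equation}
are formal series in $v,v_x,\dots$, where $D_0v^\beta=\partial_x\langle h_0,z^\beta\rangle$. Commutativity of the flows, the relations $(u_i)_{x^j}=(u_j)_{x^i}$ and equation (\ref{master}) hold on all configurations. By uniqueness they hold identically.

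\medskip

\noindent{\bf Step 3.} We begin with one phase.

\begin{proposition}
For $N=1$, an admissible $\zeta$ and any even series $c(t)=\zeta+c_1t^2+\dots$, system (\ref{system}) is a formal reduction of (\ref{master}) with the dispersion curve (\ref{curve}), (\ref{sym}). The $(j+1)$-jet of its null curve $A$ depends on $\zeta,c_1,\dots,c_j$ only. Every formal null curve through $a^0$ with tangent $\theta(\zeta)$ arises in this way.
\end{proposition}

\noindent{\it Proof.} The dispersion curve is read off from one soliton. The function $A_i-a_i^0$ is the derivative-free part of $\langle h_i,h_0\rangle$. No $D_h$-derivative of a field has a derivative-free part, so another choice of $g$ in Lemma 3 only reparametrises $A$. We translate $\zeta$ to $0$ and take $g=z$, $v=\langle z,z\rangle$.

The construction is polynomial in the $c_j$ and is compatible with rescalings of $z$. So the coefficient of $v^{j+1}$ in $\langle z^r,z^s\rangle$ is a polynomial of weight $2j+2-r-s$, where $c_i$ has weight $2i-1$. For $j\ge1$ it vanishes if $r=s=1$, it involves only $c_1,\dots,c_{j-1}$ if $r+s\ge4$, and it contains $c_j$ linearly (and no later $c_i$) if $r+s=3$.

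At $c=0$, $\tau$ is the soliton tau-function of the KdV hierarchy, while in general $D_{z^2}e_l=2\sum c_jt_l^{2j+1}e_l$. To first order in $c$ we therefore have $\langle z,z^2\rangle=2\sum c_j\mathcal{G}_j$, where the $\mathcal{G}_j$ are the Gelfand--Dickey polynomials \cite{GD},
$$
\mathcal{G}_0=v,\qquad D\mathcal{G}_{j+1}=\big(D^3+8vD+4(Dv)\big)\mathcal{G}_j.
$$
The coefficient $r_j$ of $v^{j+1}$ in $\mathcal{G}_j$ satisfies $(j+2)r_{j+1}=(8j+12)r_j$, so $r_j>0$.

Expand $h_i$ and $h_0$ in powers of $z$. The coefficient of $v$ in $A_i$ is $h_i'h_0'$, and that of $v^{j+1}$ is $r_j(h_i'h_0')'c_j$ plus a function of $c_1,\dots,c_{j-1}$. After elimination of $v$, the coefficient of $(A_1-a_1^0)^{j+1}$ in $A_2$ is
$$
r_j\,\frac{(h_2'/h_1')'}{(h_0'h_1')^j}\ c_j+\text{a function of }c_1,\dots,c_{j-1}.
$$
As $(h_2'/h_1')'\ne0$, these coefficients can be prescribed one after another. Finally, $A_3$ is determined by the null condition, which can be solved for $dA_3/dA_1$. \hfill$\square$

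\medskip

For general $N$, use Proposition 1 to choose $c^\alpha$ which produces the restriction of the given $A(R)$ to the $R^\alpha$-axis. The limit of (\ref{system}) consists of commuting flows $v_{x^i}=M_i(v)v_x$, so the matrices $M_i$ commute. Their eigenvalues $\xi_i^\alpha$ equal $h_i'(\zeta_\alpha)/h_1'(\zeta_\alpha)$ at $v=0$, and those of $M_2$ are distinct.

Let $\omega^\alpha$ be common left eigenforms. On solutions, $\omega^\alpha=r^\alpha\xi^\alpha$, where $r^\alpha=\omega^\alpha(v_x)$ and $\xi^\alpha=\sum_{i\le3}\xi_i^\alpha dx^i$. Hence $d\omega^\alpha\wedge\xi^\alpha=r^\alpha d\xi^\alpha\wedge\xi^\alpha$. Compare the coefficients of $r^\beta r^\gamma$ for distinct $\alpha,\beta,\gamma$. Since $\xi^\alpha\wedge\xi^\beta\wedge\xi^\gamma\ne0$, the form $d\omega^\alpha$ contains no term $\omega^\beta\wedge\omega^\gamma$. By the Frobenius theorem, the flows possess formal Riemann invariants $R^\alpha$, so the limit satisfies (\ref{red}).

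On configurations of the single colour $\alpha$, Lemma 3 with $N=1$ expresses all $v^\beta$ through $v^1$. This substitution maps the one-component system (\ref{system}) into the $N$-component one. Its derivative-free part is a smooth formal curve tangent to the $\alpha$-th eigenvector, that is, the $R^\alpha$-axis. After a reparametrisation of each $R^\alpha$, the limit of (\ref{system}) thus agrees with the given reduction on all axes. By (\ref{GT}) they have the same Taylor series.

\medskip

\noindent{\bf Step 4.} We have obtained a deformation (\ref{def}) of the given reduction with coefficients in $\C[[R]]$. The Appendix shows that a Miura transformation makes all of them holomorphic on one polydisc. Theorem 2 is proved.

\subsection{The KP equation}

\begin{theorem}
The potential KP equation
$$
4u_{13}=3u_{22}+12u_1u_{11}+\epsilon^2u_{1111}
$$
inherits all regular $N$-phase reductions of its dispersionless limit, for every $N$.
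\end{theorem}

\centerline{\bf Proof:}

\medskip

In the proof of Theorem 2, take $\nu=0$, $h_0=h_1=z$, $h_2=z^2$, $h_3=z^3+3a_1^0z$, and $h_j=\ln(z-p_j)$ for $4\le j\le d=N+4$, with generic constants $p_j$. Step 1 is replaced by two classical facts \cite{JM}. First, $u$ solves the potential KP equation. Second, $\Psi=e^{p_jx^1+p_j^2x^2}\,T_j\tau/\tau$ solves $\Psi_2=\Psi_{11}+2U_1\Psi$. Dividing this by $\Psi$ and differentiating in $x^1$, we get the equation for the triple $(1,2,j)$:
$$
\triangle_ju_2=2(p_j+\triangle_ju)\triangle_ju_1+(T_j+1)u_{11}.
$$
The common null vectors are
$$
\theta(z)=\Big(1,\ 2z,\ 3z^2+3a_1,\ \frac1{z-p_4-a_4},\ \dots,\ \frac1{z-p_d-a_d}\Big).
$$
Steps 2--4 apply unchanged. The last $N+1$ components of $\theta$ provide the linear independence used in the Appendix. \hfill$\square$

\medskip

\noindent{\bf Remark.} For $N=1$ and $v=\langle z,z\rangle$, configurations of one and two solitons give
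$$
\tfrac12\langle z,z^2\rangle=\zeta v+6c_1v^2+c_1v_{xx}+(20c_2+48c_1^3)\,vv_{xx}+(10c_2-48c_1^3)\,v_x^2+\dots
$$
This agrees with the flux $\int\mu\,dv+\frac1{12}\mu'v_{xx}+\frac1{24}(\mu''-\mu'^3)v_x^2+\dots$ found in \cite{FerM}, where the characteristic speed $\mu(v)$ has $\mu'(0)=12c_1$ and $\mu''(0)=240c_2+576c_1^3$.

\section{Appendix: analyticity of the coefficients}

Take $d\ge\max(3,N+1)$. Steps 1--3 of Sect.~4 give a formal reduction (\ref{def}), with $i=1,\dots,d$, which solves the equation for every triple $(1,2,j)$. Let $f^{(j)}$, $3\le j\le d$, be the corresponding quadratic forms, regarded as forms on $\C^d$.

The functions $A_1,A_2,A_3$ are holomorphic by assumption. For $j>3$, the relation $f^{(j)}(\xi^\alpha,\xi^\alpha)=0$ expresses $\xi_j^\alpha$ holomorphically through $R$ and $A_j$. So $A_j$ is a formal solution of the holomorphic Pfaffian system $\partial_\alpha A_j=\xi_j^\alpha\partial_\alpha A_1$, and therefore converges. Fix a polydisc on which the reduction is regular and all the numbers $\zeta_\alpha(R)$, $p_i(A_i(R))$ are distinct.

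Suppose that all terms of (\ref{def}) below $\epsilon^m$ are holomorphic on this polydisc. Put $B_i=A_{i,m}$ and $Z_i^\alpha=V_{i,m}^\alpha$. Let $D_i$ now denote the undeformed flows, and set
$$
(L_iM)^\alpha=(D_i-\xi_i^\alpha\partial_x)M^\alpha-R_x^\alpha\sum_\beta M^\beta\partial_\beta\xi_i^\alpha,\qquad
H_{ij}=D_iB_j+\sum_\beta Z_i^\beta\partial_\beta A_j.
$$
At the order $\epsilon^m$, the defining conditions say that
\begin{equation}
L_iZ_j-L_jZ_i,\qquad H_{ij}-H_{ji},\qquad \sum f_{ij}H_{ij}+\sum(\nabla_Bf)_{ij}D_iA_j
\label{lin}
\end{equation}
equal known expressions with holomorphic coefficients, for each of the forms $f=f^{(3)},\dots,f^{(d)}$. The Miura transformation $R\to R+\epsilon^mM$ adds $\sum M^\beta\partial_\beta A$ to $B$, and $-L_iM$ to $Z_i$.

The {\it length} of a monomial in $R_x,R_{xx},\dots$ is its number of factors. Let $y$ be the finite vector of coefficients of $(B,Z)$ of length $n$, and suppose that all shorter terms are already holomorphic. We keep the following equations:
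\begin{itemize}
\item[(i)] the terms of length $n$ in (\ref{lin});
\item[(ii)] the terms of length $n+1$ in $(L_iZ_j-L_jZ_i)^\alpha$ which contain derivatives of $R^\alpha$ only.
\end{itemize}
Modulo derivatives of the other $R^\beta$, the operator $D_i-\xi_i^\alpha\partial_x$ annihilates functions of $R$ and increases length. Hence (i) and (ii) involve neither longer terms nor derivatives of $y$. They form a linear algebraic system $\mathcal{L}(R)y=b(R)$, with $\mathcal{L}$ and $b$ holomorphic. A Miura transformation with $M$ of length $n$ adds to $y$ a vector $\mathcal{M}(R)M$, and $\mathcal{L}\mathcal{M}=0$.

\begin{lemma}
At every point of the polydisc, $\ker\mathcal{L}={\rm im}\,\mathcal{M}$.
\end{lemma}

\noindent{\it Proof.} Rescale the $R^\alpha$ so that $\partial_\alpha A=\xi^\alpha$ at the point. Fix colours $\alpha_1,\dots,\alpha_n$ and pass to symbols: substitute $\partial_x^sR^\alpha\to\sum_{\alpha_l=\alpha}k_l^se_l$, take the coefficient of $e_1\cdots e_n$, and divide by $k_1\cdots k_n$. Put
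$$
K=\sum k_l,\qquad \bK=\sum k_l\,\xi^{\alpha_l},\qquad \delta^\beta=\bK-K\xi^\beta.
$$
The homogeneous equations (i) are
\begin{equation}
\delta^\beta\wedge Z^\beta=0,\qquad \bK\wedge B+\sum_\beta Z^\beta\wedge\xi^\beta=0,\qquad f(\bK,B)+\sum_\beta f(Z^\beta,\xi^\beta)=0.
\label{hom}
\end{equation}
The image of $\mathcal{M}$ consists of $B=\sum M^\beta\xi^\beta$, $Z^\beta=-M^\beta\delta^\beta$, with polynomial symbols $M^\beta$.

\medskip

\noindent{\bf Case 1:} at least two colours occur. Then all $\delta^\beta\ne0$, so $Z^\beta=-M^\beta\delta^\beta$ with rational $M^\beta$. The second equation (\ref{hom}) gives $B-\sum M^\beta\xi^\beta=Y\bK$, and the third gives $Yf(\bK,\bK)=0$. Since $f(\xi^\alpha,\xi^\beta)\ne0$ for $\alpha\ne\beta$, we have $Y=0$.

If two colours other than $\beta$ occur, the components of $\delta^\beta$ have no common factor, and $M^\beta$ is a polynomial. This covers all but at most two values of $\beta$. For these, polynomiality follows from $B=\sum M^\beta\xi^\beta$.

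\medskip

\noindent{\bf Case 2:} only the colour $\alpha$ occurs. For $\beta\ne\alpha$ we have $Z^\beta=z^\beta(\xi^\alpha-\xi^\beta)$ with polynomial $z^\beta$. Put $C=KB+\sum_{\beta\ne\alpha}z^\beta\xi^\beta$. The last two equations (\ref{hom}) become
$$
C-Z^\alpha\parallel\xi^\alpha,\qquad f(\xi^\alpha,C+Z^\alpha)=0,
$$
so that $f^{(j)}(\xi^\alpha,C)=0$ for all $j$. These $d-2$ conditions are independent, as only the $j$-th one contains $C_j$. They say that $C$ lies in the span of $\theta(\zeta_\alpha)$ and $\theta'(\zeta_\alpha)$, where $\theta$ now has $d$ components.

The vectors $\theta(\zeta_1),\dots,\theta(\zeta_N),\theta'(\zeta_\alpha)$ are linearly independent. Indeed, a non-trivial combination of the functions $1/(\zeta_\beta-p)$ and $1/(\zeta_\alpha-p)^2$ has at most $N<d$ finite zeros in $p$. Reducing $C$ modulo $K$, we conclude that every $z^\beta$ is divisible by $K$. After subtracting an element of ${\rm im}\,\mathcal{M}$, we may thus assume that $Z^\beta=0$ for $\beta\ne\alpha$, and that $B_1=0$. Then $Z^\alpha=KB$ and $f^{(3)}(\xi^\alpha,Z^\alpha)=0$.

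Write $R_s=\partial_x^sR^\alpha$. Equation (ii) now reads $\partial_\alpha\xi^\alpha\wedge\mathcal{B}Z^\alpha=0$, where
$$
\mathcal{B}=\sum_{s\ge1}\sum_{r=1}^s\binom sr R_rR_{s+1-r}\frac{\partial}{\partial R_s}-R_1.
$$
This operator is triangular, a property familiar from the deformation theory of the Hopf equation \cite{LZ}. Namely, it sends a monomial $\mathfrak m$ of degree $m+1$ to $wR_1\mathfrak m$, with $w\ge m\ge1$, plus terms containing the same power of $R_1$ as $\mathfrak m$. Looking at the highest power of $R_1$, we see that $\mathcal{B}$ is injective. So $Z^\alpha\parallel\partial_\alpha\xi^\alpha$. By (\ref{nl}), $f^{(3)}(\xi^\alpha,\partial_\alpha\xi^\alpha)\ne0$, which forces $Z^\alpha=0$ and $B=0$. \hfill$\square$

\medskip

The ranks of $\mathcal{L}$ and $\mathcal{M}$ are lower semicontinuous and have constant sum, so both are constant. The system $\mathcal{L}y=b$ has a formal solution at $R=0$. Hence the class of $b$ in the vector bundle ${\rm coker}\,\mathcal{L}$ has zero Taylor series, and vanishes identically. By Cartan's Theorem B, there is a holomorphic solution $y^*$ on the polydisc.

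By Lemma 4 and the constancy of ranks, $y^*-y=\mathcal{M}M$ for some formal $M$. The corresponding Miura transformation replaces $y$ by $y^*$, and changes neither shorter terms nor lower powers of $\epsilon$. Induction on $n\le m+1$, and then on $m$, makes all coefficients holomorphic.

\end{document}
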